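\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Pin}{\mathbf{Pin}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fG}{\mathfrak{G}}
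\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\lw}{{\textstyle\bigwedge}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\title[Spinor and oscillator modification rules]{Spinor and oscillator modification rules\\ by rank one reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sam and Snowden determined the derived specializations of the simple spinor and oscillator representations of infinite rank by computing Tor groups over free $2$-step nilpotent Lie (super)algebras. We give a short proof that handles all cases together. After partitions are transposed, every step of the modification rule is an instance of the Lefschetz property of $\fsl_2$-modules, and the initial case is a Casimir computation. The odd oscillator case needs a correction to its statement, which we supply.
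\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a new proof of the main calculation of Sam and Snowden in \cite{SS}. We begin with what is being calculated. The infinite rank pin and metaplectic groups have categories of spinor and oscillator representations, with simple objects indexed by partitions. These categories admit left-exact specialization functors to finite rank. A simple object has at most one non-zero derived specialization, and it is found by repeatedly removing border strips from the partition. In concrete terms, this is a formula for the Tor groups of a space of spinor-valued, or oscillator-valued, polynomials over a free $2$-step nilpotent Lie (super)algebra.

The proof in \cite{SS} constructs candidate resolutions on Grassmannians, separately in four cases. It computes their terms with the Borel--Weil--Bott theorem and the combinatorics of \cite{SSW}, and then identifies the modules being resolved by means of Howe duality and a determinantal character formula. It also needs the minimal resolution of the trivial module.

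Our argument grows out of the case of a single column. Let $V$ be an orthogonal space of dimension $N$ with spinor module $\Delta$. The Tor groups attached to the partition $(1^a)$ are the kernel and cokernel of a map
\[
x \colon \lw^{a-1} V \otimes \Delta \to \lw^a V \otimes \Delta.
\]
This map is the raising operator of an $\fsl_2$, so its kernel in degree $a$ is its cokernel in degree $N+1-a$. That is the modification rule for one column. In general we use one exterior algebra for each column. One $\fsl_2$ reflects the first column and the others exchange neighboring columns. A reflection followed by a string of exchanges removes a border strip. The same moves, run backwards, show that partitions with few rows have no higher Tor. What remains is $\Tor_0$, which the Casimir operator identifies. We use neither Howe duality, nor a character formula, nor the theorems of Bott and Kostant, and the Tor calculation takes no result from \cite{SS} or \cite{SSW}.

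The theorems are proved as stated in \cite{SS} for spinors in every dimension and for oscillators in even dimension. For oscillators in odd dimension the statement there is false as printed; see Remark~\ref{rmk:odd}. We prove a corrected version with the same modification rule. It amounts to the symplectic case of the main theorem of \cite{SSW}, which is therefore reproved along the way.

Several of the ideas are borrowed. The closest earlier work is that of Cheng, Kwon and Wang \cite{CKW}, who showed that the homology of modules of this kind is the transpose of the homology of integrable modules. Their formulas include the even spinor case, in Weyl group form, and rest on two Howe dualities, Kostant's theorem, and a comparison of characters and Casimir eigenvalues. Huang, Lam and To \cite{HLT} obtain related formulas from Kostant's theorem and super duality. Popov \cite{Po} applies Kostant's theorem to parafermionic Fock spaces, which are summands of our transposed spinor module, and Coulembier \cite{Co} proves Kostant's theorem for $\osp(1|2m)$. Transposition appears in \cite{SS} itself, as the link between spinors and oscillators. Treating one simple reflection at a time is the method of Aribaud \cite{Ar} and Demazure \cite{De}, the dictionary between reflections and border strips is in \cite[\S 3.4]{SSW}, and Lemma~\ref{lem:top} adapts the usual proof of Jantzen's translation principle \cite[Ch.~7]{Hu}. Our contribution is to apply the rank one argument directly to the undecomposed module, which removes the need for the larger theorems.

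\subsection{Background and notation} \label{ss:background}

The ground field is $\bC$. A partition $\lambda$ has $\ell(\lambda)$ rows, transpose $\lambda^\dagger$ and Schur functor $\bS_\lambda$. For a Lie superalgebra $\fa$ we write $\rH_i(\fa; M)$ for $\Tor_i^{\rU(\fa)}(M,\bC)$. Apart from Schur--Weyl duality and the Cauchy and Pieri rules \cite{Ma}, we rely on three standard facts.

First, an ideal $\fb \subset \fa$ gives the Hochschild--Serre spectral sequence, which goes from $\rH_p(\fa/\fb; \rH_q(\fb;M))$ to $\rH_{p+q}(\fa;M)$ \cite[Ch.~1]{Fu}. Suppose that $\rU(\fa/\fb)=\bC[x]$, that is, $\fa/\fb$ has as a basis either an even element $x$, or an odd element $x$ together with $[x,x]$. Then the spectral sequence has two columns and reduces to
\begin{equation} \label{eq:HS}
0 \to \coker\big(x \mid \rH_i(\fb;M)\big) \to \rH_i(\fa;M) \to \ker\big(x \mid \rH_{i-1}(\fb;M)\big) \to 0.
\end{equation}

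Second, if $P=\bigoplus P_k$ is a weight module for $\fsl_2$ with finitely many weights, then the $k$th power of the raising operator is a bijection $P_{-k} \to P_k$ for each $k \ge 0$. We call this the {\bf Lefschetz property}.

Third, for a reductive Lie algebra let $Z(\xi)$ and $L(\xi)$ denote the Verma module and the simple module of highest weight $\xi-\rho$. Let $P$ be a finite-dimensional weight module. Then $P \otimes Z(\xi)$ has a filtration with quotients $Z(\xi+\nu)$, where $\nu$ runs over the weights of $P$ with multiplicity. The duality of category $\mathcal{O}$ is exact, fixes simple modules, and commutes with the Casimir operator and with $P \otimes -$. See \cite[\S\S 3.2, 3.3, 3.6]{Hu}.

\section{Derived specialization}

\subsection{Basic definitions}

Fix a sign $\kappa$, equal to $1$ for spinors and $-1$ for oscillators. Let $V$ be a space of dimension $2n$ or $2n+1$ with a nondegenerate form satisfying $\omega(u,v)=\kappa\,\omega(v,u)$, and let $\fk$ be $\fso(V)$ or $\fsp(V)$ accordingly. Choose bases $\{v_a\}$ and $\{v^a\}$ with $\omega(v^a,v_b)=\delta_{ab}$. Note that $\sum v^a \otimes v_a = \kappa \sum v_a \otimes v^a$.

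Let $S$ be the spinor module $\Delta=\lw W$ or the oscillator module $\nabla=\Sym(W)$, where $W \subset V$ is maximal isotropic. It carries operators $\gamma(v)$, for $v \in V$, with
\begin{equation} \label{eq:gamma}
\gamma(u)\gamma(v)+\kappa\,\gamma(v)\gamma(u)=\omega(u,v).
\end{equation}
The Lie algebra $\fk$ is spanned by elements $X_{u,w}=-\kappa X_{w,u}$, which act on $V$ and $S$ by
\begin{equation} \label{eq:X}
X_{u,w}v=\omega(w,v)u-\kappa\,\omega(u,v)w, \qquad X_{u,w}s=\gamma(u)\gamma(w)s-\tfrac12\omega(u,w)s.
\end{equation}
The group $\Pin(V)$ acts on $V$ by conjugation in the Clifford algebra, so $\gamma$ is equivariant.

Identify weights of $\fk$ with elements of $\bC^n$, and let a bar denote the change of sign of the last coordinate. For the standard Borel subalgebra and $n>0$ we have
\[
\begin{array}{lll}
S=L(r), & r=(n,n-1,\dots,1), & \text{if $\dim V=2n+1$},\\[2pt]
S=L(r) \oplus L(\bar r), & r=(n-\frac12,n-\frac32,\dots,\frac12), & \text{if $\dim V=2n$}.
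\end{array}
\]
Call $\lambda$ {\bf admissible} if $\ell(\lambda) \le n$. For such $\lambda$, let $V[\lambda]$ be $L(\lambda+r)$ in the first case and $L(\lambda+r) \oplus L(\overline{\lambda+r})$ in the second. If $n=0$, put $V[\emptyset]=S=\bC$. These are the modules called $V_{\lambda+\delta}$ (spinors) and $V_{\lambda+\eta}$ (oscillators) in \cite{SS}, where the two halves are likewise kept together. For spinors, $V[\lambda]$ extends to an irreducible representation of $\Pin(V)$. The extension is unique if $\dim V$ is even. If $\dim V$ is odd, we take the one on which the center acts as it does on $\Delta$.

For a vector space $E$, let $\fg^\dagger(E)=E \oplus \Sym^2 E$ be the free $2$-step nilpotent Lie superalgebra on odd generators, and let $\fg(E)=E \oplus \lw^2 E$ be the free $2$-step nilpotent Lie algebra. Their enveloping algebras $A_1(E)$ and $A_{-1}(E)$ have a common description: $A_\kappa(E)$ is generated by $E$, subject to the elements $ee'+\kappa e'e$ being central. Let $e \in E$ act on $\Sym(E \otimes V) \otimes S$ by
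\begin{equation} \label{eq:action}
\sum_a (e \otimes v_a) \otimes \gamma(v^a).
\end{equation}
By \eqref{eq:gamma}, $ee'+\kappa e'e$ acts as multiplication by $\kappa\sum_a (e \otimes v_a)(e' \otimes v^a)$, so this is an $A_\kappa(E)$-module.

\subsection{Modification rule}

Fix $N \ge 0$ with $\lfloor N/2 \rfloor=n$. A border strip is a non-empty connected skew diagram with no $2 \times 2$ square.

\begin{definition}
If $\lambda$ is admissible, put $j_N(\lambda)=0$ and $\tau_N(\lambda)=\lambda$. Otherwise, look for a border strip $R$ with $2\ell(\lambda)-N-1$ boxes which contains the bottom box of the first column of $\lambda$ and whose removal leaves a partition. If $R$ exists and meets $c$ columns, put $j_N(\lambda)=c+j_N(\lambda \setminus R)$ and $\tau_N(\lambda)=\tau_N(\lambda \setminus R)$. If it does not exist, put $j_N(\lambda)=\infty$.
\end{definition}

\subsection{Spinors}

Take $\kappa=1$ and $\dim V=N$, and put $\fM=\Sym(E \otimes V) \otimes \Delta$.

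\begin{theorem} \label{thm:spin}
There is an isomorphism of $\GL(E) \times \Pin(V)$-modules
\[
\Tor_i^{\rU(\fg^\dagger(E))}(\fM,\bC) \cong \bigoplus_{j_N(\lambda)=i} \bS_\lambda(E) \otimes V[\tau_N(\lambda)].
\]
\end{theorem}

\subsection{Oscillators}

Take $\kappa=-1$ and $\dim V=2n$. If $N=2n$, put $\fN=\Sym(E \otimes V) \otimes \nabla$. If $N=2n+1$, put $U=V \oplus \bC$ and
\[
\fN=\Sym(E \otimes U) \otimes \nabla=\Sym(E) \otimes \big(\Sym(E \otimes V) \otimes \nabla\big).
\]
This is a tensor product of two $\fg(E)$-modules, with $E$ acting on $\Sym(E)$ by multiplication. In this odd case we redefine $V[\lambda]$ to be $L(\lambda+\rho) \otimes \nabla$, whose first factor is the finite-dimensional simple $\fsp(V)$-module of highest weight $\lambda$.

\begin{theorem} \label{thm:osc}
There is an isomorphism of $\GL(E) \times \fsp(V)$-modules
\[
\Tor_i^{\rU(\fg(E))}(\fN,\bC) \cong \bigoplus_{j_N(\lambda)=i} \bS_\lambda(E) \otimes V[\tau_N(\lambda)].
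\]
\end{theorem}

\begin{remark} \label{rmk:odd}
For odd $N$, the space $U$ in \cite[\S\S 4.2, 5.3]{SS} is a superspace, and the role of $V[\lambda]$ is played by a simple highest weight module for $\osp(1|2n)$. That statement cannot hold. For $N=3$, the multiplicity space of $E$ in $\Tor_0$ is $(U \otimes \nabla)/\nabla$. It has two-dimensional weight spaces, and no highest weight module for $\osp(1|2)$ does. If $\Sym(E \otimes U)$ is read in the super sense, the rule itself fails: for $N=1$ one gets $\fN=\lw E$ and $\Tor_1=\Sym^2 E$, whereas the rule gives $\lw^2 E$. Theorem~\ref{thm:osc} keeps the rule, treats $U$ as ungraded, and corrects the coefficient modules. The resulting resolutions have the terms found in \cite[\S 6.5]{SS}.
\end{remark}

Both theorems are proved in \S\ref{ss:proof}. We refer to the three situations as (S) for spinors, (O) for oscillators with $N$ even, and (O$'$) for oscillators with $N$ odd. In each of them $\Tor_i$ is a sum of polynomial functors of $E$, so it has the form $\bigoplus_\lambda \bS_\lambda(E) \otimes T_i(\lambda)$ with $T_i(\lambda)$ independent of $E$. The theorems say that
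\begin{equation} \label{eq:main}
T_i(\lambda) \cong \begin{cases} V[\tau_N(\lambda)] & \text{if $i=j_N(\lambda)$,} \\ 0 & \text{otherwise.} \end{cases}
\end{equation}

Case (O$'$) can be simplified at once. The $\fg(E)$-module $\Sym(E)$ is induced from the trivial module of the center $\lw^2 E$. By the tensor identity, $\fN$ is induced from $\Sym(E \otimes V) \otimes \nabla$, and Shapiro's lemma gives
\begin{equation} \label{eq:shapiro}
\rH_i(\fg(E);\fN)=\rH_i\big(\lw^2 E;\ \Sym(E \otimes V) \otimes \nabla\big).
\end{equation}
Here $\lw^2 E$ acts only on the factor $\Sym(E \otimes V)$.

\subsection{Specialization functors}

We now restate \eqref{eq:main} in terms of derived functors, using \cite{SS} only for the meaning of the functor. Let $A=A_\kappa(\bC^\infty)$, and consider $A$-modules with a compatible polynomial action of $\GL_\infty$. The specialization functor $\Gamma_N$ is constructed in \cite[\S\S 2.4, 2.5, 3.5, 3.6]{SS} through a model of the spinor or oscillator category, which is the category of finite length $A$-modules. The simple object $\Delta_\lambda$ or $\nabla_\lambda$ is $\bS_\lambda$ in this model. Let $I_d$ be the finite length injective module that represents the dual of the weight space $(1^d)$. Then $\Gamma_N$ is the left-exact functor which sends $I_d$ to $V^{\otimes d} \otimes S$, and sends the basic maps between the $I_d$ to permutations and contractions. In case (O$'$), we use $U$ in place of $V$ and let $1 \in \bC \subset U$ act on $\nabla$ as the identity.

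\begin{corollary}
The derived specialization $(\mathrm{R}^i\Gamma_N)(\bS_\lambda)$ is $V[\tau_N(\lambda)]$ for $i=j_N(\lambda)$, and vanishes for all other $i$.
\end{corollary}

\begin{proof}
We write $\fM$ for $\fM$ or $\fN$, and take duals in the sense of category $\mathcal{O}$. The $(1^d)$ weight space of $\fM$ is $V^{\otimes d} \otimes S$, so $\Hom_A(\fM,I_d)$ is the dual of this self-dual module. The maps dual to the action of $A$ are the contractions. Hence $\Gamma_N=\Hom_A(\fM,-)$, and $(\mathrm{R}^i\Gamma_N)(\bS_\lambda)=\Ext^i_A(\fM,\bS_\lambda)$. A minimal free resolution of $\fM$ shows that this is the dual of $T_i(\lambda)$. Now apply \eqref{eq:main} and the self-duality of the modules $V[\mu]$.
\end{proof}

\section{Weyl's construction}

This section computes $T_0(\lambda)$ for admissible $\lambda$. There is nothing to do if $n=0$, so assume $n>0$. Let $\Omega$ be the Casimir operator of $\fk$ for the trace form, scaled and shifted so that it acts on $Z(\xi)$ by $\|\xi\|^2$. It is a scalar on $V$ and on $S$. We treat cases (S) and (O). By \eqref{eq:shapiro}, the same proofs cover (O$'$) if one sets aside the factor $\nabla$, replaces $S$ by the trivial module, and takes $r=\rho$.

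\begin{lemma} \label{lem:scalar}
The operator $\Omega$ is a scalar on $T_0(\lambda)$.
\end{lemma}

\begin{proof}
Let $d=|\lambda|$ and $E=\bC^d$. The $(1^d)$ weight space of $\Tor_0$ is the quotient $Q$ of $V^{\otimes d} \otimes S$ by the tensors obtained by inserting $\sum v_a \otimes \gamma(v^a)$ or $\sum v_a \otimes v^a$ into a shorter tensor. By Schur--Weyl duality, $T_0(\lambda)$ is the multiplicity space in $Q$ of the irreducible $S_d$-module indexed by $\lambda$.

Up to scaling and an additive constant, $\Omega$ acts on $V^{\otimes d} \otimes S$ as the sum, over all pairs of factors, of $\sum_{a,b} X_{v_a,v_b} \otimes X_{v^b,v^a}$. By \eqref{eq:X}, this tensor sends $v \otimes p$ to $-2\sum_a v_a \otimes X_{v^a,v}\,p$ for $v \in V$ and $p$ in any $\fk$-module. For $w \in V$ and $s \in S$ we have
\begin{align*}
\sum_a v_a \otimes X_{v^a,v}w &= \omega(v,w)\sum_a v_a \otimes v^a-\kappa\, w \otimes v,\\
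\sum_a v_a \otimes X_{v^a,v}s &= \sum_a v_a \otimes \gamma(v^a)\gamma(v)s-\tfrac12\, v \otimes s.
\end{align*}
The first term on each right side dies in $Q$. So $\Omega$ acts on $Q$ as a constant plus a multiple of the sum of all transpositions, and this sum is central in $\bC[S_d]$.
\end{proof}

\begin{lemma} \label{lem:top}
Let $\lambda$ be admissible and $\mu \subseteq \lambda$. The generalized eigenspace of $\Omega$ on $\bS_\mu(V) \otimes S$ with eigenvalue $\|\lambda+r\|^2$ is $V[\lambda]$ if $\mu=\lambda$, and is zero otherwise.
\end{lemma}

\begin{proof}
Let $\nu$ be a weight of $\bS_\mu(V)$. Any $k$ of the numbers $|\nu_i|$ have sum at most $\lambda_1+\dots+\lambda_k$. Since $r_1>\dots>r_n>0$, summation by parts gives $\|\nu\| \le \|\lambda\|$, and also $\langle r,\nu\rangle<\langle r,\lambda\rangle$ if $\nu \ne \lambda$. Therefore
\begin{equation} \label{eq:ineq}
\|\nu+r\|<\|\lambda+r\| \quad\text{and}\quad \|\lambda+r-\nu\|>\|r\| \qquad \text{for $\nu \ne \lambda$.}
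\end{equation}
The weight $\nu=\lambda$ occurs only if $\mu=\lambda$, and then it occurs once.

Let $P$ be the generalized eigenspace in $\bS_\mu(V) \otimes L(r)$. By the first inequality, the corresponding eigenspace in $\bS_\mu(V) \otimes Z(r)$ is zero if $\mu \ne \lambda$, and is $Z(\lambda+r)$ if $\mu=\lambda$. So we may assume $\mu=\lambda$, and $P$ is a quotient of $Z(\lambda+r)$. By the second inequality, $Z(r)$ is a generalized eigenspace of $\bS_\lambda(V)^* \otimes Z(\lambda+r)$, hence a direct summand. Thus
\[
\Hom_\fk\big(Z(\lambda+r),\ \bS_\lambda(V) \otimes L(r)\big)=\Hom_\fk\big(\bS_\lambda(V)^* \otimes Z(\lambda+r),\ L(r)\big) \ne 0,
\]
and $P \ne 0$. Finally, $P$ is self-dual, because $\bS_\lambda(V) \otimes L(r)$ is. A self-dual highest weight module is simple, so $P=L(\lambda+r)$.

The weights of $\bS_\mu(V)$ are stable under the bar. So if $S$ has a second summand $L(\bar r)$, the same argument applies to it and yields $L(\overline{\lambda+r})$.
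\end{proof}

\begin{proposition} \label{prop:T0}
If $\lambda$ is admissible, then $T_0(\lambda) \cong V[\lambda]$.
\end{proposition}

\begin{proof}
By the Cauchy and Pieri rules, $T_0(\lambda)$ is the cokernel of a map to $\bS_\lambda(V) \otimes S$ from a sum of modules $\bS_\mu(V) \otimes S$ with $\mu \subsetneq \lambda$. By Lemma~\ref{lem:top}, its generalized eigenspace for $\|\lambda+r\|^2$ is $V[\lambda]$. By Lemma~\ref{lem:scalar}, this non-zero eigenspace is all of $T_0(\lambda)$.

In case (S) this also determines the action of $\Pin(V)$. For even $N$ the extension from $\Spin(V)$ is unique. For odd $N$ the center acts trivially on $V$, so it acts on $T_0(\lambda)$ as it does on $\Delta$.
\end{proof}

\section{Reflections}

Every operator in this section commutes with $\fk$, and with $\Pin(V)$ in case (S). Hence all the isomorphisms below are equivariant.

\subsection{Transpose duality}

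Under Schur--Weyl duality, twisting by the sign characters is an exact functor on polynomial functors. It takes $\bS_\lambda$ to $\bS_{\lambda^\dagger}$, respects tensor products, and changes the sign of each transposition of tensor factors. Apply it and evaluate on $F=\bC^m$, with basis $f_1,\dots,f_m$. The algebra $A_\kappa(E)$ becomes $A_{-\kappa}(F)$. The module $\Sym(E \otimes V) \otimes S$ becomes
\[
M=\lw(F \otimes V) \otimes S,
\]
with the action still given by \eqref{eq:action}, and the bar complex becomes the bar complex. Put
\[
\fn=\fg(F) \text{ in case (S)}, \qquad \fn=\fg^\dagger(F) \text{ in case (O)}, \qquad \fn=\Sym^2 F \subset \fg^\dagger(F) \text{ in case (O$'$)}.
\]
Using \eqref{eq:shapiro} in the last case, we obtain
\begin{equation} \label{eq:transpose}
T_i(\lambda)=\Hom_{\GL(F)}\big(\bS_{\lambda^\dagger}(F),\ \rH_i(\fn;M)\big) \qquad \text{for $m \ge \lambda_1$.}
\end{equation}
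The gain is that $M$ has only finitely many weights under $\GL(F)$.

Let $\psi_{ia}$ be exterior multiplication by $f_i \otimes v_a$, and let $\partial_{ia}$ be the dual contraction. These commute with the $\gamma(v)$. Put
\[
x_i=\sum_a \psi_{ia}\gamma(v^a), \qquad y_i=\sum_a \partial_{ia}\gamma(v_a), \qquad E_{ij}=\sum_a \psi_{ia}\partial_{ja}.
\]
Thus $x_i$ is the action of $f_i$, and the $E_{ij}$ give the action of $\mathfrak{gl}(F)$. Regard the $x_i$ and $y_i$ as even if $\kappa=1$ and as odd if $\kappa=-1$. By \eqref{eq:gamma} we have $\kappa\sum_a\gamma(v_a)\gamma(v^a)=\frac12\dim V$, and hence
\begin{gather*}
[x_i,y_j]=x_iy_j-\kappa\, y_jx_i=E_{ij}-\tfrac12\delta_{ij}\dim V,\\
[E_{ij},x_k]=\delta_{jk}x_i, \qquad [E_{ij},y_k]=-\delta_{ik}y_j, \qquad [[x_i,x_j],x_k]=[[y_i,y_j],y_k]=0.
\end{gather*}
The last relations hold because $[x_i,x_j]$ is quadratic in the $\psi$'s alone and $[y_i,y_j]$ is quadratic in the $\partial$'s alone. These are Green's relations, which present $\fso(2m+1)$ for $\kappa=1$ and $\osp(1|2m)$ for $\kappa=-1$; see \cite{GP} and \cite[\S 2]{Po}. (By the Jacobi identity, the algebra they present is spanned by the generators and their pairwise brackets, and these elements give a basis of the classical algebra.)

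So $M$ is a module over $\fG$, where $\fG$ is $\fso(2m+1)$ in case (S), $\osp(1|2m)$ in case (O), and the even part $\fsp(2m)$ of $\osp(1|2m)$ in case (O$'$). Let $\fl$ be the span of the root vectors $E_{ij}$ with $i>j$. Then $\fu=\fl \ltimes \fn$ is the nilradical of a Borel subalgebra of $\fG$. Its simple roots are the $\eps_{j+1}-\eps_j$, together with $\eps_1$ in cases (S) and (O), or $2\eps_1$ in case (O$'$).

\subsection{Rank one}

We grade everything by weights $a \in \bZ^m$ of $\GL(F)$, and use the shifted coordinates
\[
b_j=a_j-j-\tfrac{N-1}{2}.
\]
Write $\rH_i(b)$ for the weight $a$ subspace of $\rH_i(\fu;M)$. It is zero for $i<0$.

\begin{proposition} \label{prop:reflect}
For all $i$, the following hold.
\begin{enumerate}[\rm (a)]
\item If $b_1=0$, or if $b_j=b_{j+1}$ for some $j$, then $\rH_i(b)=0$.
\item If $b_1>0$, then $\rH_i(b) \cong \rH_{i-1}(-b_1,b_2,\dots,b_m)$.
\item If $b_j<b_{j+1}$, then $\rH_i(b) \cong \rH_{i-1}(b_1,\dots,b_{j+1},b_j,\dots,b_m)$.
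\end{enumerate}
\end{proposition}

\begin{proof}
Let $\alpha$ be a simple root, with root vector $x$ and coroot $h$, so $\alpha(h)=2$. Let $\fu' \subset \fu$ be the sum of the root spaces whose roots are not multiples of $\alpha$. It is an ideal with $\rU(\fu/\fu')=\bC[x]$, and it is normalized by the root vectors for $\pm\alpha$. So these root vectors act on $P=\rH_q(\fu';M)$, which has finitely many weights.

The formula for $[x_i,y_j]$ shows that $h$ acts in weight $a$ by
\[
k=\begin{cases}
a_{j+1}-a_j=b_{j+1}-b_j+1 & \text{if $\alpha=\eps_{j+1}-\eps_j$,}\\
2a_1-N=2b_1+1 & \text{if $\alpha=\eps_1$,}\\
a_1-n=b_1+1 & \text{if $\alpha=2\eps_1$.}
\end{cases}
\]
Thus (a) concerns $k=1$. Parts (b) and (c) concern $k \ge 2$, and compare $a$ with the weight $a-(k-1)\alpha$, where $h$ acts by $2-k$.

Let $P_t$ be the weight space of $P$ on the line $a+\bZ\alpha$ where $h$ acts by $t$. Then $x^t \colon P_{-t} \to P_t$ is bijective for $t \ge 0$. If $x$ is even, this is the Lefschetz property. If $x$ is odd, then we are in case (O) with $x=x_1$, so $t$ is even, and it is the Lefschetz property for the $\fsl_2$-triple $(x_1^2,\,h/2,\,-y_1^2)$.

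By \eqref{eq:HS}, the homology of $\fu$ in weight $a$ is built from the kernels and cokernels of the maps $x \colon P_{k-2} \to P_k$. For $k=1$ these maps are bijective, which proves (a). For $k \ge 2$, consider
\[
P_{-k} \xrightarrow{\ x\ } P_{2-k} \xrightarrow{\ x^{k-2}\ } P_{k-2} \xrightarrow{\ x\ } P_k.
\]
The middle map and the composite are bijective. So the first map is injective, the last is surjective, and the cokernel of the first is isomorphic to the kernel of the last. By \eqref{eq:HS}, that cokernel is $\rH_q(\fu;M)$ in weight $a-(k-1)\alpha$, and that kernel is $\rH_{q+1}(\fu;M)$ in weight $a$. This proves (b) and (c).
\end{proof}

\begin{lemma} \label{lem:dominant}
If $a=\lambda^\dagger$ for a partition $\lambda$, then $\rH_i(b) \cong T_i(\lambda)$, and this space vanishes for $i>\binom{m+1}{2}$.
\end{lemma}

\begin{proof}
Let $P=\rH_q(\fn;M)$, a polynomial representation of $\GL(F)$ with finitely many weights. The proof of Proposition~\ref{prop:reflect}(c) applies equally to $\rH_\bullet(\fl;P)$. Since $b$ is strictly decreasing, reversing it by $\binom m2$ adjacent exchanges identifies $\rH_p(\fl;P)_a$ with a weight space of $\rH_{p+\binom m2}(\fl;P)$. As $\dim \fl=\binom m2$, this is zero for $p>0$. For $p=0$ we have $\rH_0(\fl;P)_a=\Hom_{\GL(F)}(\bS_a(F),P)$. The Hochschild--Serre spectral sequence for $\fn \subset \fu$ therefore collapses in weight $a$, and \eqref{eq:transpose} gives the first claim.

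For the second, build a chain of ideals of $\fn$. First adjoin the central elements $[x_i,x_j]$ with $i<j$, one at a time. Then, for each $i$ in turn, adjoin whichever of $x_i$ and $[x_i,x_i]$ are non-zero elements of $\fn$. There are $\binom{m+1}2$ steps, and each quotient has enveloping algebra $\bC[x]$. By \eqref{eq:HS}, each step raises the top degree of homology by at most one.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:spin} and~\ref{thm:osc}} \label{ss:proof}

We prove \eqref{eq:main} by induction on $|\lambda|$. Take $m>|\lambda|$ and $a=\lambda^\dagger$, so that $T_i(\lambda)=\rH_i(b)$. The sequence $b$ is strictly decreasing, and $b_1=\ell(\lambda)-\frac{N+1}2$. Thus $\lambda$ is admissible exactly when $b_1<0$.

Suppose that $b_1<0$. For $k=1,\dots,m$ in turn, bring the entry $b_k$ to the front by $k-1$ adjacent exchanges, and then change its sign. Each of these $\binom{m+1}2$ moves is inverse to a move in Proposition~\ref{prop:reflect}(b) or (c). Hence
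\[
T_i(\lambda) \cong \rH_{i+\binom{m+1}2}(-b_m,\dots,-b_1).
\]
The sequence on the right is positive and strictly decreasing, so it comes from a partition. Lemma~\ref{lem:dominant} now gives $T_i(\lambda)=0$ for $i>0$, and Proposition~\ref{prop:T0} gives $T_0(\lambda) \cong V[\lambda]$.

Suppose that $b_1 \ge 0$. Our choice of $m$ ensures that $a_m=0$ and $-b_1>b_m$. Removing a border strip that contains the bottom box of the first column and meets $c$ columns replaces $a$ by
\[
(a_2-1,\dots,a_c-1,\ t,\ a_{c+1},\dots,a_m), \qquad\text{where } a_c>t \ge a_{c+1},
\]
and every such $t$ arises. The strip has $a_1+c-1-t$ boxes. This number equals $2a_1-N-1$ exactly when $t=N+c-a_1$, that is, when the new sequence has shifted coordinates
\[
b'=(b_2,\dots,b_c,\ -b_1,\ b_{c+1},\dots,b_m).
\]
So the strip $R$ of the modification rule exists, and meets $c$ columns, if and only if $b_c>-b_1>b_{c+1}$.

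If $R$ exists, one sign change and $c-1$ exchanges lead from $b$ to $b'$. By Proposition~\ref{prop:reflect}(b) and (c),
\[
T_i(\lambda) \cong \rH_{i-c}(b') \cong T_{i-c}(\lambda \setminus R),
\]
and the inductive hypothesis applies. If $R$ does not exist, then $-b_1$ is an entry of $b$. Either $b_1=0$, or changing the sign of $b_1$ and moving it to the right past the larger entries produces two equal neighbors. In both cases $T_i(\lambda)=0$ for all $i$, by Proposition~\ref{prop:reflect}(a). This proves \eqref{eq:main}. \qed

\end{document}
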